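\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qlbar}{\overline{\mathbb Q}_{\ell}}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\bH}{\mathbb H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\mH}{\mathcal H}
\newcommand{\mB}{\mathcal B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
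\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\KS}{KS}

\begin{document}

\title[Abelian varieties from rank 2 Galois representations]{Abelian varieties from rank 2 Galois representations: a proof by uniformization at a cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 14K15}
\keywords{Abelian scheme, totally degenerate reduction, Kodaira--Spencer map}

\begin{abstract}
Krishnamoorthy, Yang and Zuo proved that a geometrically irreducible rank $2$ local system on a curve over a number field comes from an abelian scheme if it has cyclotomic determinant, Frobenius traces in a number field, and infinite monodromy at a cusp. We give a short proof. The starting point is still Drinfeld's theorem over finite fields. The height bound needed to reach characteristic zero, and the descent to the number field, are both read off from the uniformization at the cusp. The argument uses no $p$-divisible groups, crystals, companions or rigidity theorems.
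\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with some terminology and the standing hypotheses.

\begin{definition}
For an abelian scheme $f\colon A\to S$, with $\ell$ invertible on $S$, put $\bH(A):=R^1f_*\Qlbar$. A rank $2$ lisse $\Qlbar$-sheaf has \emph{cyclotomic determinant} if its determinant is that of $\bH$ of an elliptic curve, namely $\Qlbar(-1)$.\footnote{In \cite{ST,KYZ} the determinant of $\bH$ of an elliptic curve is written $\Qlbar(1)$. For a sheaf whose determinant is the inverse of ours, one dualizes and obtains Tate modules in place of cohomology. Frobenius always means geometric Frobenius.} A \emph{cusp} of a smooth curve is a boundary point of its smooth compactification. The \emph{local monodromy} at a cusp is the action of the inertia group.
\end{definition}

\begin{setup}\label{setup:main}
Let $U$ be a smooth, affine, geometrically connected curve over a number field $K$, with compactification $X$. Let $\bL$ be a lisse $\Qlbar$-sheaf on $U$ such that:
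\begin{enumerate}
\item $\bL$ has rank $2$ and cyclotomic determinant, and is geometrically irreducible;
\item $\bL$ extends to a lisse sheaf $\mL$ on an open subscheme $\fU$, with generic fiber $U$, of a smooth proper model $\fX$ of $X$ over some $\mO_K[1/N]$;
\item the Frobenius traces of $\mL$ at the closed points of $\fU$ lie in one number field $E\subset\Qlbar$;
\item $\bL$ has infinite local monodromy at some cusp.
\end{enumerate}
\end{setup}

Snowden and Tsimerman \cite{ST} showed that if $E=\bQ$, then $\bL\cong\bH(A)$ for an elliptic curve $A$ over $U$. The subject of this note is the general case \cite[Theorem 1.4]{KYZ}.

\begin{theorem}[Krishnamoorthy--Yang--Zuo]\label{theorem:main}
In Setup \ref{setup:main}, the sheaf $\bL$ is a direct summand of $\bH(A)$ for some abelian scheme $A\to U$.
\end{theorem}

The next two remarks describe the existing proofs and say what is kept and what is changed.

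\begin{remark}[Earlier arguments]
The strategy is due to \cite{ST}. A theorem of Drinfeld realizes $\mL$ modulo each large prime $\p$ in an abelian scheme. One bounds its height independently of $\p$, after an isogeny, and then passes to characteristic zero in a moduli space of finite type.

In \cite{KYZ} the height is bounded by taking the determinant of the Kodaira--Spencer map. To make this determinant nonzero, the authors decompose the $p$-divisible group using overconvergent $F$-isocrystals and companions, find supersingular points on each factor, and untwist each factor by Frobenius using crystalline Dieudonn\'e theory. They then build a moduli stack over a Hurwitz stack, prove by Hodge theory that it has relative dimension zero, and recover the Galois action from an infinite chain of closed substacks.

It is noted in \cite[Remarks 1.8 and 1.9]{KYZ} that the statement over $\bar K$ can be reached by specialization of fundamental groups. Krishnamoorthy and Lam \cite{KL} used this to dispense with the chain of substacks: they determine the Galois action from the degeneration at the cusp. Their route keeps the crystalline height bound and the rigidity theorem, and adds a theorem of Faltings on endomorphisms, weight-monodromy and the Rapoport--Zink spectral sequence. The height bounds of \cite{Lam,BST} cover more abelian schemes, but they are also crystalline, and in general they depend on $p$.
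\end{remark}

\begin{remark}[Outline of the present proof]
From \cite{ST,KYZ} we keep Drinfeld's theorem, the determinant of the Kodaira--Spencer map, Zarhin's trick, and maps of bounded degree to the Baily--Borel compactification. There are three steps.
\begin{enumerate}
\item \emph{The height bound} (Section \ref{section:height}). This is the main simplification. Let $A$ be Drinfeld's abelian variety, over a function field $F$ of characteristic $p$. We make a single \'etale isogeny, dividing $A$ by the finite group $A(F^{\mathrm{sep}})[p^\infty]$. At the cusp, the Kodaira--Spencer matrix of the quotient is diagonal, and its entries are logarithmic derivatives of periods. If an entry vanished, a period would be a $p$-th power, and its $p$-th root would be a separable point of order $p$. No such point is left.

This step is a converse, in the case at hand, to Voloch's result \cite{Voloch} that an ordinary abelian variety with Kodaira--Spencer map of maximal rank has no separable $p$-torsion. The finiteness of $A(F^{\mathrm{sep}})[p^\infty]$, and quotients by its subgroups, were studied in much greater generality by R\"ossler \cite{Rossler}. We prove the easy case that we need.

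\item \emph{Lifting} (Section \ref{section:moduli}). One cover of $U$, chosen in advance, supplies level structures at all large primes. The only moduli space is then a Hom scheme. Generic smoothness and Hensel's lemma lift the abelian scheme from a single prime, whether or not it is rigid.

\item \emph{Descent} (Section \ref{section:descent}). The idea of using the cusp here comes from \cite{KL}. We carry it out by comparing the two graded pieces of the Tate module. This shows at once that the Galois group acts by $\pm1$ on the multiplicity space of $\bL$.
\end{enumerate}
No result proved in \cite{KYZ} or \cite{KL} is used. With a few more lines, the method also allows a weaker form of condition (3); see Remark \ref{remark:degree}.
\end{remark}

\section{Drinfeld's theorem and a height bound}\label{section:height}

Like the earlier proofs, ours starts from the following result over finite fields. It combines \cite[Main Theorem, Remark 5]{Dr83} with \cite[Theorem 1]{Dr77}; see \cite[proof of Proposition 19, and Remark 20]{ST}.

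\begin{theorem}[Drinfeld]\label{theorem:drinfeld}
Let $C_0$ be a smooth, affine, geometrically connected curve over a finite field of characteristic different from $\ell$. Let $\bL_0$ be an irreducible rank $2$ lisse $\Qlbar$-sheaf on $C_0$, with cyclotomic determinant and with infinite local monodromy at some cusp. Let $E_0$ be the number field generated by its Frobenius traces. Then $\bL_0$ is a summand of $\bH(A)$ for an abelian scheme $A\to C_0$ of dimension $[E_0:\bQ]$ with $E_0\subset\End(A)\otimes\bQ$.
\end{theorem}

After an isogeny, the full ring of integers of $E_0$ acts on $A$.

We next recall some classical facts on degeneration. Consider an abelian variety $A$ over a discretely valued field of residue characteristic different from $3$ and $\ell$. It is \emph{totally degenerate} if the identity component of the special fiber of its N\'eron model is a torus. This holds if and only if inertia acts unipotently on $\bH(A)$ with invariants of dimension $\dim A$. If $A[3]$ is constant, then $A$ has semistable reduction. For these facts see \cite[Exp.~IX, 2.4, 3.5 and 4.7]{SGA7}.

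We write $A^t$ for the dual of $A$, and $\omega_A$ for the vector bundle of invariant differentials on the N\'eron model. For an abelian scheme over a smooth curve $C$, the Gauss--Manin connection defines the Kodaira--Spencer pairing $\KS\colon\omega_{A^t}\otimes\omega_A\to\Omega^1_C$. The following theorem extends the theory of the Tate curve to higher dimension \cite[Ch.~II--III]{FC}. Part (b), which generalizes the formula $\KS((dz/z)^2)=dq/q$, is in \cite[Ch.~III, \S9]{FC}.

\begin{theorem}[Mumford, Raynaud, Faltings--Chai]\label{theorem:unif}
Let $\kappa$ be a field, and let $A$ be an abelian variety of dimension $h$ over $\kappa((t))$ which is totally degenerate, with split torus. Let $\Xi\cong\bZ^h$ be the character group of this torus. There are a group $\Lambda\cong\bZ^h$ and a bilinear pairing
\[
q\colon\Lambda\times\Xi\to\kappa((t))^\times,
\]
functorial in $A$, such that $\ord_t\circ\, q$ is nondegenerate over $\bQ$ and the following hold.
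\begin{enumerate}
\item[(a)] For finite extensions $L/\kappa((t))$ there are compatible, Galois-equivariant isomorphisms $A(L)\cong\Hom(\Xi,L^\times)/\Lambda$, where $\Lambda$ is embedded by $q$.
\item[(b)] There are identifications $\omega_{A^t}=\Lambda\otimes\kappa[[t]]$ and $\omega_A=\Xi\otimes\kappa[[t]]$ under which
\[
\KS(\lambda\otimes\xi)=\dlog q(\lambda,\xi)\in\kappa[[t]]\,\frac{dt}{t}.
\]
\end{enumerate}
\end{theorem}

\begin{setup}\label{setup:p}
Let $k$ be an algebraically closed field of characteristic $p>0$, with $p\neq3,\ell$. Let $C=\bar C\setminus Z$ be a smooth connected curve over $k$, with set of cusps $Z$ and function field $F$. Let $\mO$ be the ring of integers of a number field of degree $h$ in which $p$ splits completely. Let $A\to C$ be an abelian scheme of dimension $h$ with an action of $\mO$. Assume that $A[3]$ is constant and that $A$ has bad reduction at a cusp $\infty$.
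\end{setup}

Such an $A$ is totally degenerate at every cusp of bad reduction. Indeed, the reduction there is semistable, and the character group of its toric part is a nonzero torsion-free $\mO$-module, so it has rank at least $h$ over $\bZ$. In the next two lemmas, $\hat F=k((t))$ is the completion of $F$ at $\infty$, and $(\Lambda,\Xi,q)$ is attached to $A_{\hat F}$.

\begin{lemma}\label{lemma:finite}
In Setup \ref{setup:p}, the group $A(F^{\mathrm{sep}})[p^\infty]$ is finite.
\end{lemma}

\begin{proof}
Embed $F^{\mathrm{sep}}$ in $\hat F^{\mathrm{sep}}$. A point of $A(F^{\mathrm{sep}})[p^n]$ is represented by a homomorphism $z\colon\Xi\to(\hat F^{\mathrm{sep}})^\times$ with $z^{p^n}\in\Lambda$. The values of $z$ are both separable and purely inseparable over $\hat F$, so they lie in $\hat F$. Our group is therefore contained in $A(\hat F)$. Since $\ord_t\circ\, q$ is nondegenerate, $\Hom(\Xi,k[[t]]^\times)$ embeds in $A(\hat F)$ with finite index. This subgroup has no $p$-torsion.
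\end{proof}

\begin{lemma}\label{lemma:KS}
In Setup \ref{setup:p}, suppose that $A(F^{\mathrm{sep}})[p]=0$. Then $\KS$ is nondegenerate at the generic point of $C$.
\end{lemma}

\begin{proof}
We may check this over $\hat F$, where $\KS$ is the $\hat F$-bilinear extension of
\[
\dlog q\colon\Lambda/p\Lambda\times\Xi/p\Xi\to\hat F\,dt.
\]
By functoriality, $\Lambda$ and $\Xi$ are $\mO$-modules, necessarily invertible, and $q(a\lambda,\xi)=q(\lambda,a\xi)$ for $a\in\mO$. The idempotents of $\mO/p\mO\cong\bF_p^h$ split each of $\Lambda/p\Lambda$ and $\Xi/p\Xi$ into $h$ lines, and the matrix of $\dlog q$ is diagonal in the resulting bases.

Suppose that a diagonal entry vanishes. Then there is a $\lambda\in\Lambda\setminus p\Lambda$ with
\begin{equation}\label{eqn:kernel}
\dlog q(\lambda,\xi)=0\quad\text{for all }\xi\in\Xi.
\end{equation}
An element of $k((t))$ with zero derivative is a $p$-th power. Hence $\lambda=z^p$ for some $z\in\Hom(\Xi,\hat F^\times)$, and $z\notin\Lambda$ because $\lambda\notin p\Lambda$. So $z$ defines a point of order $p$ in $A(\hat F)$. A torsion point is algebraic over $F$, and the extension $\hat F/F$ is separable. The point is therefore defined over $F^{\mathrm{sep}}$, contrary to the hypothesis.
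\end{proof}

\begin{proposition}\label{prop:height}
In Setup \ref{setup:p}, there is a principally polarized abelian scheme $B\to C$, isogenous to $A^8$, such that $B[3]$ is constant and
\[
\deg\omega_B\leq4h\deg\Omega^1_{\bar C}(Z).
\]
Moreover, $B$ is totally degenerate at $\infty$.
\end{proposition}

\begin{proof}
The group $G=A(F^{\mathrm{sep}})[p^\infty]$ is finite by Lemma \ref{lemma:finite}, and is stable under $\Gal(F^{\mathrm{sep}}/F)$ and $\mO$. Regard it as an \'etale subgroup scheme of $A_F$. The quotient $A_F/G$ extends to an abelian scheme $A'\to C$ with $A'[3]\cong A[3]$, and $A'$ is again as in Setup \ref{setup:p}. Since $A_F\to A'_F$ is \'etale, $A'(F^{\mathrm{sep}})=A(F^{\mathrm{sep}})/G$, which has no $p$-torsion.

By Lemma \ref{lemma:KS}, the Kodaira--Spencer pairing of $A'$ is generically nondegenerate. It is regular at the points of good reduction, and by Theorem \ref{theorem:unif}(b) it has at most simple poles at the other points of $\bar C$. Its determinant is thus a nonzero map of line bundles
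\[
\det\omega_{A'^t}\otimes\det\omega_{A'}\to\Omega^1_{\bar C}(Z)^{\otimes h}.
\]
Hence $\deg\omega_{A'}+\deg\omega_{A'^t}\leq h\deg\Omega^1_{\bar C}(Z)$.

Put $B=(A'\times A'^t)^4$. By Zarhin's trick \cite[Ch.~IX, Lemme 1.1]{MB}, $B_F$ has a principal polarization, and this extends over $C$. The Weil pairing shows that $A'^t[3]$, and hence $B[3]$, is constant. Finally, $B$ is isogenous to $A^8$, so it is totally degenerate at $\infty$.
\end{proof}

\section{The moduli space}\label{section:moduli}

Let $K$ be a number field containing the cube roots of unity, and let $R=\mO_K[1/N]$ with $3\mid N$. A \emph{good curve} over $R$ is an open subscheme $\fV\subset\fY$, where $\fY/R$ is a smooth projective curve with geometrically connected fibers, and $\fV$ is the complement of a divisor that is finite \'etale over $R$. Given a maximal ideal $\p$ of $R$, we write $W\subset\bar K$ for a strict henselization of $R$ at $\p$. Its residue field $k$ is an algebraic closure of $R/\p$.

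\begin{proposition}\label{prop:lift}
Fix a good curve $\fV\subset\fY$ and integers $g\geq1$ and $b$. For all but finitely many $\p$, the following holds. Every principally polarized abelian scheme $B\to\fV_k$ of dimension $g$, with $B[3]$ constant and $\deg\omega_B\leq b$, lifts to a principally polarized abelian scheme $\mB\to\fV_W$.
\end{proposition}

\begin{proof}
Let $\mathscr A/R$ be the fine moduli scheme of principally polarized abelian varieties of dimension $g$ with full level $3$ structure. It is open in its Baily--Borel compactification $\mathscr A^*$, which is projective over $R$. By \cite[Ch.~V, Theorem 2.5]{FC}, there are an ample line bundle $\alpha$ on $\mathscr A^*$ and an integer $m\geq1$ such that $\alpha$ pulls back, on a toroidal compactification, to $(\det\omega)^{\otimes m}$ of the universal semi-abelian scheme. Given $B$ as in the statement, choose a level structure. The classifying map extends to $\mu_B\colon\fY_k\to\mathscr A^*_k$. This factors through the toroidal compactification, so $\deg\mu_B^*\alpha=m\deg\omega_B\leq mb$.

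Let $\mH$ be the $R$-scheme of morphisms $\mu\colon\fY\to\mathscr A^*$ with $\deg\mu^*\alpha\leq mb$. It has finite type, because the graphs have finitely many Hilbert polynomials. Let $\mH^\circ\subset\mH$ be the set of points at which $\mu$ maps the fiber of $\fV$ into $\mathscr A$. Its complement is the image of a closed subset of $\fV\times_R\mH$, so $\mH^\circ$ is constructible.

Since $K$ has characteristic zero, the generic fiber of $\mH^\circ$ is a finite union of smooth locally closed subschemes of $\mH_K$. Spreading out, we find that after finitely many primes are inverted, $\mH^\circ$ is a finite union of locally closed subschemes that are smooth over the base. At any remaining prime, $\mu_B$ is a $k$-point of one of these subschemes. By Hensel's lemma it lifts to a $W$-point of the same subscheme. This gives a morphism $\fV_W\to\mathscr A$, along which we pull back the universal family.
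\end{proof}

To compare the two fibers of $\mB$ we use the specialization theorem for the tame fundamental group, together with Abhyankar's lemma \cite[Exp.~XIII, 2.10 and \S5]{SGA1}. Note that every finite \'etale cover of $\fV_W$ is tame along the boundary, whose generic points have characteristic zero.

\begin{theorem}[Grothendieck]\label{theorem:sp}
For a good curve $\fV$ and any $\p$, both maps
\[
\pi_1(\fV_{\bar K})\longrightarrow\pi_1(\fV_W)\longleftarrow\pi_1(\fV_k)
\]
are surjective, and the second identifies $\pi_1(\fV_W)$ with the tame fundamental group of $\fV_k$. The inertia groups at a cusp of $\fV_{\bar K}$ and at its reduction have the same image in $\pi_1(\fV_W)$, up to conjugacy.
\end{theorem}

Thus a lisse sheaf on $\fV_W$ has the same monodromy group, and the same local monodromy groups, on the two geometric fibers. Also, a morphism between two such sheaves over either geometric fiber extends uniquely to $\fV_W$.

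\section{Descent}\label{section:descent}

\begin{lemma}\label{lemma:descent}
Let $V$ be a smooth, geometrically connected curve over a number field $K$. Let $\bL$ be a geometrically irreducible rank $2$ lisse $\Qlbar$-sheaf on $V$, with cyclotomic determinant and with infinite local monodromy at a cusp $\infty$ of $V_{\bar K}$. Suppose that $\bL|_{V_{\bar K}}$ is a summand of $\bH(B)$, where $B\to V_{\bar K}$ is a polarized abelian scheme that is totally degenerate at $\infty$. Then there are a finite extension $K'/K$ and a model $B'\to V_{K'}$ of $B$ such that $\bL|_{V_{K'}}$ is a summand of $\bH(B')$.
\end{lemma}

\begin{proof}
Enlarge $K$ so that $B$ and its polarization are defined over $V$, the cusp $\infty$ is rational, and the torus at $\infty$ is split. Write $\bH$ for the cohomology of this model. The group $\Gal(\bar K/K)$ acts on the nonzero space
\[
M:=\Hom_{\pi_1(V_{\bar K})}(\bL,\bH).
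\]
We claim that it acts through $\{\pm1\}$.

Let $\Delta$ be the absolute Galois group of the completion $K((t))$ of $K(V)$ at $\infty$, and let $I\subset\Delta$ be the inertia group, so that $\Delta/I=\Gal(\bar K/K)$. Theorem \ref{theorem:unif}(a) gives an exact sequence of $\Delta$-modules
\[
0\to\Hom(\Lambda,\Qlbar)\to\bH\to\Xi\otimes\Qlbar(-1)\to0.
\]
Since $\dim\bH^I=\dim B$, the first term is $\bH^I$. So $\Delta$ acts trivially on $\bH^I$, and it acts on $\bH/\bH^I$ through the character $\varepsilon$ of $\Qlbar(-1)$.

The action of $I$ on $\bL$ is unipotent and nontrivial, so $\bL^I$ is a line. Let $\psi$ be the character of $\Delta$ on this line. As $\det\bL=\varepsilon$, the character on $\bL/\bL^I$ is $\psi^{-1}\varepsilon$.

By geometric irreducibility, every nonzero $\phi\in M$ is injective, and hence $\phi^{-1}(\bH^I)=\bL^I$. The two $\Delta$-equivariant maps
\[
M\to\Hom(\bL^I,\bH^I),\qquad M\to\Hom(\bL/\bL^I,\bH/\bH^I)
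\]
are therefore injective. The first shows that $\Delta$ acts on $M$ by the scalar $\psi^{-1}$, and the second that it acts by $\psi$. Thus $\psi^2=1$, which proves the claim.

Let $K'/K$ be the extension of degree at most $2$ over which the action on $M$ is trivial. We have $\bL^\vee\cong\bL(1)$, and the polarization gives $\bH^\vee\cong\bH(1)$. Transposition therefore identifies the Galois module $\Hom_{\pi_1(V_{\bar K})}(\bH,\bL)$ with $M$. So the inclusion of $\bL$ in $\bH$ and its retraction, given over $V_{\bar K}$, are both defined over $V_{K'}$.
\end{proof}

\section{The proof}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
It is enough to prove the conclusion after pulling back along a connected finite \'etale cover $\pi\colon U'\to U$, which may include an extension of the ground field. Indeed, suppose that $\pi^*\bL$ is a summand of $\bH(B')$. The Weil restriction of $B'$ along $\pi$ is an abelian scheme $A\to U$ with $\bH(A)\cong\pi_*\bH(B')$, and $\bL$ is a summand of $\pi_*\pi^*\bL$ by the trace map.

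In particular, we may enlarge $K$, and of course also $N$. The hypotheses are preserved. For (3), the characteristic polynomial of each Frobenius has coefficients in $E$, so all powers of Frobenius have trace in $E$.

\smallskip
\emph{Step 1: choice of a cover and a prime.}
Put $d=[E:\bQ]$ and $\Gamma=\GL_{2d}(\bF_3)$. The group $\pi_1(U_{\bar K})$ is topologically finitely generated, so it has finitely many continuous homomorphisms to $\Gamma$. The intersection of their kernels defines a connected finite \'etale Galois cover of $U_{\bar K}$. Enlarging $K$ and $N$, we may assume that this cover comes from a finite \'etale map $\fV\to\fU$ of good curves over $R=\mO_K[1/N]$, that $K$ contains the cube roots of unity, and that $3\ell\,|\Gamma|$ divides $N$.

Put $V=\fV_K$, and fix a cusp $\infty$ of $V_{\bar K}$ at which $\bL$ has infinite local monodromy. Let $\chi$ be the degree of the logarithmic canonical bundle of $V$; it is the same on every fiber of $\fV$. Infinitely many rational primes split completely in $E$. So we can choose a prime $\p$ of $R$ whose residue characteristic $p$ splits completely in $E$, and at which Proposition \ref{prop:lift} holds for $\fV$ and for each of the pairs
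\[
(g,b)=(8h,4h\chi),\qquad1\leq h\leq d.
\]
Let $W$ and $k$ be as in Section \ref{section:moduli}.

\smallskip
\emph{Step 2: characteristic $p$.}
By Theorem \ref{theorem:sp}, the restriction of $\mL$ to the fiber $\fU_\p$ is irreducible and has infinite local monodromy at a cusp. Its trace field $E_0$ is contained in $E$. Hence $h:=[E_0:\bQ]\leq d$, and $p$ splits completely in $E_0$. Theorem \ref{theorem:drinfeld} gives an abelian scheme $A_0\to\fU_\p$ of dimension $h$, with an action of $\mO_{E_0}$, such that $\mL|_{\fU_\p}$ is a summand of $\bH(A_0)$.

The monodromy group of $A_0[3]$ on $\fU_k$ embeds in $\Gamma$, whose order is prime to $p$. So this local system is tame, and it extends to $\fU_W$ by Theorem \ref{theorem:sp}. By the choice of the cover, the extension is constant on $V_{\bar K}$. By Theorem \ref{theorem:sp} it is then constant on $\fV_W$, and so on $\fV_k$.

The sheaf $\mL|_{\fV_k}$ has infinite local monodromy at the reduction $\infty_k$ of $\infty$, so the pullback of $A_0$ to $\fV_k$ has bad reduction there. This pullback is therefore as in Setup \ref{setup:p}. Proposition \ref{prop:height} yields a principally polarized abelian scheme $B\to\fV_k$ of dimension $8h$, with $B[3]$ constant and $\deg\omega_B\leq4h\chi$. It is totally degenerate at $\infty_k$, and $\mL|_{\fV_k}$ is a summand of $\bH(B)$.

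\smallskip
\emph{Step 3: characteristic zero.}
By the choice of $\p$, the abelian scheme $B$ lifts to a principally polarized $\mB\to\fV_W$. Apply Theorem \ref{theorem:sp} to the lisse sheaves $\mL|_{\fV_W}$ and $\bH(\mB)$. It shows that $\bL|_{V_{\bar K}}$ is a summand of $\bH(\mB_{\bar K})$. It also shows that $\bH(\mB)$ has the same local monodromy group at $\infty$ as at $\infty_k$. Hence $\mB_{\bar K}$ is totally degenerate at $\infty$.

As $V_{\bar K}\to U_{\bar K}$ is Galois, $\bL|_{V_{\bar K}}$ is semisimple by Clifford's theorem. Its local monodromy at $\infty$ is unipotent and nontrivial, so it is not a sum of two characters. It is therefore irreducible. Now Lemma \ref{lemma:descent} shows that $\bL|_{V_{K'}}$ is a summand of $\bH(B')$ for some finite extension $K'/K$ and some abelian scheme $B'\to V_{K'}$. Since $V_{K'}\to U$ is finite \'etale, the theorem follows.
\end{proof}

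\begin{remark}\label{remark:degree}
Condition (3) can be weakened to the following: there is an integer $d$ such that, for infinitely many $\p$, the Frobenius traces of $\mL|_{\fU_\p}$ generate a number field of degree at most $d$. The proof above applies, with $\p$ chosen among these primes, once we know Proposition \ref{prop:height} without the assumption that $p$ splits completely. That assumption served only to find a $\lambda\notin p\Lambda$ satisfying \eqref{eqn:kernel} when $\KS$ is degenerate. For arbitrary $p$ one argues as follows.

The kernel of $\KS$ in $\Lambda\otimes\hat F$ is a nonzero $\mO\otimes\hat F$-submodule. Now $\Lambda\otimes k\cong\mO\otimes k$ is a product of rings $k[x]/(x^e)$, and every nonzero ideal of $\hat F[x]/(x^e)$ contains $x^{e-1}$. So the kernel contains a nonzero vector $v=\sum c_j\lambda_j$ with $c_j\in k$, where $(\lambda_j)$ is a basis of $\Lambda$. Choose $v$ with as few nonzero coefficients as possible, and scale it so that one coefficient is $1$. The Cartier operator is $p^{-1}$-linear and fixes logarithmic differentials, so $\sum c_j^{1/p}\lambda_j$ is also in the kernel. By minimality it equals $v$. Thus all the $c_j$ lie in $\bF_p$, and any lift of $v$ to $\Lambda$ is the required $\lambda$.

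For primes that do not split completely, the height bound of \cite{Lam} for these abelian schemes depends on $p$, whereas this one does not.
\end{remark}

\begin{thebibliography}{SGA7}

\bibitem[BST]{BST} B.~Bakker, A.~N.~Shankar and J.~Tsimerman, \emph{Finiteness of function field-valued points on exceptional Shimura varieties}, arXiv:2511.18206.

\bibitem[Dr77]{Dr77} V.~G.~Drinfeld, \emph{Elliptic modules. II}, Mat. Sb. (N.S.) \textbf{102(144)} (1977), 182--194.

\bibitem[Dr83]{Dr83} V.~G.~Drinfeld, \emph{Two-dimensional $\ell$-adic representations of the fundamental group of a curve over a finite field and automorphic forms on $\mathrm{GL}(2)$}, Amer. J. Math. \textbf{105} (1983), 85--114.

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{22}, Springer, 1990.

\bibitem[KL]{KL} R.~Krishnamoorthy and Y.~H.~J.~Lam, \emph{Constructing abelian varieties from rank 3 Galois representations with real trace field}, arXiv:2403.18138.

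\bibitem[KYZ]{KYZ} R.~Krishnamoorthy, J.~Yang and K.~Zuo, \emph{Constructing abelian varieties from rank 2 Galois representations}, arXiv:2208.01999.

\bibitem[Lam]{Lam} Y.~H.~J.~Lam, \emph{Boundedness of trace fields of rank two local systems}, arXiv:2210.13563.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem[R\"os]{Rossler} D.~R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic II}, arXiv:1702.07142.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique. I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[ST]{ST} A.~Snowden and J.~Tsimerman, \emph{Constructing elliptic curves from Galois representations}, Compos. Math. \textbf{154} (2018), 2045--2054.

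\bibitem[Vol]{Voloch} J.~F.~Voloch, \emph{Diophantine approximation on abelian varieties in characteristic $p$}, Amer. J. Math. \textbf{117} (1995), 1089--1095.

\end{thebibliography}

\end{document}
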